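\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Conjecture}[Definition]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{The line code of $PG(3,\F_p)$ and the Bruen--Thas conjecture on maximal partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruen and Thas conjectured in 1976 that a maximal partial spread of $PG(3,\F_q)$ which is not a spread has at most $q^2-q+2$ lines. This is known to fail for $q=7$. For a prime $p$, Blokhuis's theorem on blocking sets gives the upper bound $p^2-(p+1)/2$. We prove that the conjecture is true for all sufficiently large primes. The bound is attained, and we determine the set of uncovered points in the extremal case. Both results come from a theorem on the $p$-ary code spanned by the lines of $PG(3,\F_p)$. In particular, for large $p$ and $\delta\le p-2$, a word of this code which has the same type as a sum of $\delta$ pairwise skew lines is itself such a sum.
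\end{abstract}

\section{Introduction}

The {\bf points}, {\bf lines} and {\bf planes} of $PG(3,\F_q)$ are the subspaces of $\F_q^4$ of dimension one, two and three. We regard lines and planes as sets of points, and call two disjoint lines {\bf skew}. A {\bf partial spread} is a set of pairwise skew lines. The points on none of its lines are its {\bf holes}, and it is a {\bf spread} if it has no holes. A spread has $q^2+1$ lines. A partial spread with $q^2+1-\delta$ lines is said to have {\bf deficiency} $\delta$; it has $\delta(q+1)$ holes. It is {\bf maximal} if no line consists entirely of holes.

The $q+1$ lines meeting three given pairwise skew lines form a {\bf regulus}. The lines meeting all members of a regulus form a second one, the {\bf opposite} regulus. Each of the two partitions the same hyperbolic quadric.

Take two skew lines $m_1,m_2$, and $q+1$ pairwise skew lines which meet both. The $q^2-1$ points which lie on these $q+1$ lines, but not on $m_1\cup m_2$, will be said to form a {\bf ladder}. A ladder contains a line only if the $q+1$ lines form a regulus.

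\medskip
{\bf Examples} (1) {\bf The regular spread}. View $\F_q^4$ as a two dimensional space over $\F_{q^2}$. Its one dimensional subspaces form a spread.

(2) {\bf Bruen's partial spreads}. Suppose that $q+1$ lines of a spread have two skew transversals $m_1,m_2$ but do not form a regulus. Replacing them by $m_1$ and $m_2$ gives a maximal partial spread with $q^2-q+2$ lines, whose holes form a ladder. Bruen \cite{Bruen} showed that maximal partial spreads of this size exist for every odd $q>3$.

\medskip
We are concerned with whether a maximal partial spread can come any closer to being a spread.

\begin{Conjecture}\label{conj} (Bruen and Thas \cite{BT}). A partial spread of $PG(3,\F_q)$ with more than $q^2-q+2$ lines is contained in a spread.
\end{Conjecture}

Equivalently, a maximal partial spread of deficiency $\delta>0$ should have $\delta\ge q-1$. Mesner \cite{Mesner} proved $\delta\ge\sqrt q+1$ in 1967. Later bounds rest on the following observation. In a plane containing no line of the partial spread there are $q+\delta$ holes, and they meet every line of that plane. In 1994 Blokhuis \cite{Blokhuis} proved that, for an odd prime $p$, a subset of $PG(2,\F_p)$ which meets every line and contains none has at least $3(p+1)/2$ points. Hence $\delta\ge(p+3)/2$. To our knowledge this has remained the best bound for primes. For other orders see \cite{BM,MS}, and for the related theory of minihypers see \cite{GS}.

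Blokhuis's theorem is sharp for every odd prime. Moreover, Heden \cite{Heden} found a maximal partial spread with $45$ lines in $PG(3,\F_7)$. It has $\delta=(p+3)/2$, and it refutes Conjecture \ref{conj} for $q=7$. The least positive deficiency for a general prime was thus left somewhere between $(p+3)/2$ and $p-1$.

We show in Theorem \ref{spread} that it equals $p-1$ for all sufficiently large primes. So only finitely many primes can behave like $7$. We have not computed the threshold, and we prove nothing about orders which are not prime.

\section{Coding theory}

Let $p$ be a prime and let $\Sigma$ be the point set of $PG(3,\F_p)$. A subset of $\Sigma$ and its indicator function are denoted by the same letter. For a function $c$ on $\Sigma$ and $A\subseteq\Sigma$, put $c(A)=\sum_{P\in A}c(P)$. The {\bf weight} of a function is the size of its support.

The {\bf line code} $C_p$ is the subspace of $\F_p^\Sigma$ spanned by the lines. The {\bf type} of a word records how often it takes each value. The {\bf complete weight enumerator} of $C_p$ is $\sum_{c\in C_p}\prod_{P\in\Sigma}X_{c(P)}$, so that its coefficients count the words of each type. As spreads exist, the constant function $1$ lies in $C_p$. Therefore the set of holes of a partial spread of deficiency $\delta$ is a word of $C_p$. It has the type of a sum of $\delta$ pairwise skew lines, and we want to know if it is such a sum.

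Call an integer valued function $c$ on $\Sigma$ {\bf balanced} if $c(\pi)\equiv c(\Sigma)\pmod p$ for every plane $\pi$. Lines are balanced, and hence so is every integer lift of a word of $C_p$.

A related argument appears in a paper of Bagchi \cite{Bagchi} on planes of prime order. Its central lemma says that a word having the type of $\sum_{i<k}2^i\ell_i$, where $2^k\le p$, is again such a combination of lines. The proof reads the entries of the word as small integers, turns the congruences defining the code into inequalities, and adds these over pencils. Like Bagchi, we add over pencils, and our main theorem also recognises a word from its type, in three dimensions. The binary coefficients are not needed, as our words take only the values $0$ and $1$. The sums over pencils give Lemmas \ref{count} and \ref{long}; for sets of holes, parts (a)--(c) of Lemma \ref{count} are classical.

In space these sums do not finish the proof, and we combine them with three known tools. The first is the Cayley--Bacharach property of the support of a word, as in \cite{Couvreur}. That small sets with this property lie on curves of low degree is known in the plane from \cite{EP}, and the estimate for Hilbert functions in Lemma \ref{cover} is of the kind found in \cite{CP}. The second is the bound of St\"ohr and Voloch \cite{SV}. Together they give Lemma \ref{small}, which may be compared with the planar results of \cite{SW}. The third is Chebotarev's theorem, which we use to show that curves of bounded degree miss many lines; for earlier results of this kind see \cite{AGY}.

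A neighbouring problem, Ball's cylinder conjecture on balanced sets of exactly $p^2$ points, is the subject of the recent preprints \cite{DLZ,Sziklai}. Our sets have fewer than $p^2$ points, and we use nothing from those papers.

\section{A series of lemmas}

Forms, curves and surfaces are taken over an algebraic closure of $\F_p$, and $V(\cdot)$ denotes a zero set. Curves and surfaces are reduced unless they are called schemes; they may be reducible or empty. {\bf Rational} means defined over $\F_p$. We assume throughout that $p$ is sufficiently large, and we fix
\[
\theta=10^{-6}.
\]
The results needed in the next section are Lemma \ref{small} and Lemmas \ref{count}--\ref{approx}.

\begin{Definition} A finite set $Z$ of points has the property $CB(k)$ if no form of degree at most $k$ vanishes at all points of $Z$ except exactly one.
\end{Definition}

If $Z$ has $CB(k)$ and $U$ is a form of degree $u\le k$, then $Z\setminus V(U)$ has $CB(k-u)$. Products of linear forms show that a non-empty set with $CB(k)$ has at least $k+2$ points.

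\begin{Lemma}\label{cb} Let $c$ be balanced and let $W$ be a form of degree $w\le p-1$. Then the set of $P\in\Sigma$ with $c(P)\not\equiv0\pmod p$ and $W(P)\neq0$ has $CB(p-1-w)$.
\end{Lemma}

\pf Represent each point of $\Sigma$ by a vector in $\F_p^4$. If $\xi$ is a rational linear form defining the plane $\pi$, then $\sum_Pc(P)\xi(P)^{p-1}=c(\Sigma)-c(\pi)=0$ in $\F_p$. The left side is a form of degree $p-1$ in the coefficients of $\xi$ which vanishes on $\F_p^4$, so it is the zero polynomial. The multinomial coefficients involved are prime to $p$. Hence $\sum_Pc(P)F(P)=0$ for every form $F$ of degree $p-1$. Suppose that $U$ has degree at most $p-1-w$ and is non-zero at just one point of our set. Multiply $UW$ by linear forms not vanishing at that point, to reach degree $p-1$. The resulting sum has exactly one non-zero term, a contradiction. \done

\begin{Lemma}\label{cover} Let $F_1,F_2$ be coprime forms on $\mathbb P^3$ of positive degrees at most $d$. Suppose that $Z\subseteq V(F_1,F_2)$ has $CB(k)$, where $k>4d$. Then $Z$ lies on a curve of degree at most $|Z|/(k-4d)$.
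\end{Lemma}

\pf Let $\Gamma$ be the scheme $F_1=F_2=0$. We use three standard consequences of the Koszul resolution. The forms of degree $i$ map onto $H^0(\cO_\Gamma(i))$ for every $i$. For $i\ge2d$ we have $H^1(\cO_\Gamma(i))=0$. Finally, for $i\ge 2d$, a general plane section of $\Gamma$ imposes independent conditions on the forms of degree $i$.

Put $m=k-2d$, and let $I$ be the space of forms of degree $m$ vanishing on $Z$. Let $\Gamma'$ be the reduced union of those components of $\Gamma$ on which all members of $I$ vanish, and let $h$ be its Hilbert function. Then $h(m)\le|Z|$. A general plane meets $\Gamma'$ in $\deg\Gamma'$ distinct points. They lie in a plane section of $\Gamma$, so $h(i)-h(i-1)\ge\deg\Gamma'$ for $i\ge2d$. Therefore $(k-4d)\deg\Gamma'\le|Z|$.

Suppose that some $z\in Z$ is not on $\Gamma'$. Choose $F_3\in I$ which vanishes on no component of $\Gamma$ outside $\Gamma'$. Then $z$ is an isolated point of the scheme $T$ cut out on $\Gamma$ by $F_3$. The ideal sheaf $\mathcal J$ of $T$ in $\Gamma$ is a quotient of $\cO_\Gamma(-m)$. As $\Gamma$ has dimension one, $H^1(\mathcal J(k))$ is a quotient of $H^1(\cO_\Gamma(2d))=0$. So every section of $\cO_T(k)$ comes from a form of degree $k$. In particular, some such form is non-zero at $z$ and vanishes on the rest of $T$. Since $Z\subseteq T$, this contradicts $CB(k)$. Thus $Z\subseteq\Gamma'$. \done

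The next lemma is a case of the St\"ohr--Voloch bound \cite{SV}. We include their argument, since we need it for singular space curves.

\begin{Lemma}\label{sv} An irreducible curve in $\mathbb P^3$ of degree $e$, where $2\le e<p$, has at most $e(p+e+1)/2$ rational points.
\end{Lemma}

\pf Take a rational plane not containing the curve as the plane at infinity. Choose rational affine coordinates $x,y$ such that $1,x,y$ are linearly independent on the curve. As $e<p$, the function $x$ is separating. Put $u=x^p-x$ and $v=y^p-y$, and consider the differential
\[
\omega=u\,dy-v\,dx=v\,du-u\,dv
\]
on the normalisation. If $\omega=0$, then $dy/dx=v/u$ and $d(v/u)=0$, so $d^2y/dx^2=0$. At a general point, $y$ then agrees with a linear polynomial in $x$ to order at least $p>e$, and hence identically. This is excluded, so $\omega\ne0$.

At every place above a rational affine point both $u$ and $v$ vanish, so $\omega$ vanishes there at least twice. The polar divisor of $\omega$ has degree at most $(p+2)e$, and a canonical divisor has degree at most $e(e-3)$. So there are at most $e(p+e-1)/2$ rational affine points. At most $e$ points lie at infinity. \done

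\begin{Lemma}\label{small} Let $c$ be a balanced function with values in $\{0,\pm1\}$. Let $Y=V(W)$, where $W$ is a non-zero form of degree at most $\theta p$, possibly constant. Let $Z$ be the part of the support of $c$ outside $Y$, and suppose that $|Z|\le\theta p^2$. Then there are at most $2|Z|/p$ distinct rational lines $\ell\not\subseteq Y$, and signs $a_\ell=\pm1$, such that $c=\sum a_\ell\,\ell$ on $\Sigma\setminus Y$ (equality in $\mathbb Z$).
\end{Lemma}

\pf Put $d=\lceil\sqrt{2\theta}\,p\rceil$. Since $\binom{d+2}2>|Z|$, the set $Z$ lies on a cone of degree $d$ with any prescribed vertex outside $Z$. Take two such cones, the vertex of the second not lying on the first. They have no common component. So Lemma \ref{cover} gives:
\begin{equation}\label{sub}
\mbox{if $Z'\subseteq Z$ has $CB(0.99p)$, it lies on a curve of degree at most $\dfrac{|Z'|}{0.9p}$.}
\end{equation}
By Lemma \ref{cb} this applies to $Z$. Let $\Gamma$ be a curve of least degree $E$ containing $Z$. Then $E\le2|Z|/p\le2\theta p$.

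Let $X$ be a component of $\Gamma$, of degree $e$. The cone over the other components from a general point has an equation $U$ of degree at most $E$, and it contains no rational point outside those components. The set $Z_X=Z\setminus V(U)\subseteq X$ has $CB(0.99p)$. By the minimality of $E$, it lies on no curve of degree less than $e$. So $|Z_X|\ge0.9pe$ by (\ref{sub}). Lemma \ref{sv} now forces $e=1$. Thus $X$ is a rational line $\ell\not\subseteq Y$.

One of the values $\pm1$, say $a_\ell$, is taken by $c$ at least $0.45p$ times on $\ell$. Apply Lemma \ref{cb} to the function $c-a_\ell\ell$ and the form $UW$. It shows that the rational points of $\ell\setminus V(UW)$ with $c\ne a_\ell$ form a set with $CB(0.99p)$. This set has at most $0.55p+1$ points, so it is empty.

Put $c'=c-\sum a_\ell\ell$, the sum being over the components of $\Gamma$. Outside $Y$, this function can be non-zero only where two of the lines meet. Hence the set $Z'$ of points outside $Y$ with $c'\not\equiv0\pmod p$ has at most $E$ points on each of the lines. If $Z'$ is non-empty, take a minimal subfamily of the lines covering it, and pass a general plane through each member except one. By Lemma \ref{cb}, the points of $Z'$ off these planes form a non-empty set with $CB(0.99p)$ and with at most $E$ points. This is impossible. So $c'\equiv0\pmod p$ outside $Y$. Since $|c'(P)|\le E+1<p$ for all $P$, we get $c'=0$ there. \done

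In the next two lemmas the implied constants depend only on $D$, and on $\eta$ where it occurs. Planes are counted as cones.

\begin{Lemma}\label{three} Let $Y$ be a surface of degree at most $D$, none of whose components is a cone. Then only $O(p)$ rational planes contain three rational lines of $Y$.
\end{Lemma}

\pf Expand the equation of a component of $Y$ about one of its points. The homogeneous parts have no common factor, since the component is irreducible and is not a cone. So, by B\'ezout's theorem, every point lies on $O(1)$ lines of $Y$. As $Y$ has $O(p^2)$ rational points, it contains $O(p)$ rational lines.

Again by B\'ezout's theorem, only $O(1)$ lines lie in the singular locus of $Y$ or are isolated points of the scheme of lines on $Y$. These lie in $O(p)$ rational planes. It is enough to show that any other line $\ell\subseteq Y$ lies in only $O(1)$ planes containing two further lines of $Y$.

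Let $\ell$ be $x_0=x_1=0$. Write the equation of $Y$ as $G\equiv x_0A+x_1B$ modulo $(x_0,x_1)^2$, where $A,B$ are forms in $x_2,x_3$. They are not both zero, as $\ell$ is not singular. As $\ell$ is not isolated, the scheme of lines has a non-zero tangent vector at $\ell$. This means that $\lambda_0A+\lambda_1B=0$ for some linear forms $\lambda_0,\lambda_1$, not both zero. Hence $A=HA_0$ and $B=HB_0$, where $H\neq0$ and $A_0,B_0$ have degree at most one.

On the plane $(x_0,x_1)=(\alpha t,\beta t)$ we have $G=tG'$, where $G'$ restricts to $H(\alpha A_0+\beta B_0)$ on $\ell$. The second factor is non-zero for all planes through $\ell$ but at most one. If such a plane contains two further lines of $Y$, their equations divide $G'$, so one of them passes through a zero of $H$. There are $O(1)$ lines of $Y$ through these zeros, and each of them other than $\ell$ determines the plane. \done

\begin{Lemma}\label{sieve} Given $D$ and $\eta>0$, there is $\kappa>0$ such that the following holds for all large $p$. Let $\Gamma$ be a plane curve of degree at most $D$ whose components are defined over $\F_p$ and are not lines. Let $A,B$ be distinct rational lines of the plane, and let $U\subseteq A$ and $V\subseteq B$ be sets of at least $\eta p$ rational points each. Then at least $\kappa p^2$ of the lines $uv$, with $u\in U\setminus B$ and $v\in V\setminus A$, contain no rational point of $\Gamma$.
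\end{Lemma}

\pf We may assume that $\Gamma$ is non-empty, with components $\Gamma_i$. Call a line {\it exceptional} if it belongs to the dual curve of some $\Gamma_i$ or passes through a singular point of $\Gamma$. Call it a {\it plain tangent} of $\Gamma_i$ if it meets $\Gamma$ in $\deg\Gamma-1$ distinct smooth points and has double contact with $\Gamma_i$. Since $p>\max(D,2)$, each $\Gamma_i$ is reflexive. So the dual curves $\Gamma_i^*$ are distinct irreducible curves of degree between $2$ and $D^2$, and all but $O(1)$ points of $\Gamma_i^*$ are plain tangents. A point which is not singular on $\Gamma$ lies on $O(1)$ exceptional lines.

For a rational point $u\in A\setminus(B\cup\Gamma)$, let $\phi_{u,i}$ be the projection from $u$ of the normalisation of $\Gamma_i$ onto $B$. It is unramified over $v$ unless $uv$ is exceptional. Fix $r$ with $(1-3^{-D})^r<\eta/2$.

{\bf Claim:} There is $M=O(1)$ such that any $M$ rational points of $A$ include points $u_1,\dots,u_r\notin B\cup\Gamma$ with the following property. Each $\phi_{u_k,i}$ has a simple branch point $b_{k,i}$ over which all the other maps $\phi_{u_{k'},i'}$ are unramified.

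First suppose that $O(1)$ lines have been forbidden. For all but $O(1)$ points $u\in A$, each $\Gamma_i$ has a plain tangent through $u$ which is neither $A$ nor forbidden. Indeed, the pencil at $u$ is a line of the dual plane through the point $A^*$. With $O(1)$ exceptions, it contains no forbidden or non-plain point of $\Gamma_i^*$ other than $A^*$, and it meets $\Gamma_i^*$ at $A^*$ with multiplicity less than $\deg\Gamma_i^*$. So it meets $\Gamma_i^*$ in a point of the required kind.

Now choose the $u_k$ in turn, and let $b_{k,i}$ be the point where such a tangent through $u_k$ meets $B$. This point is not on $A$ and is not singular on $\Gamma$. When choosing $u_k$, forbid all tangents through the branch points of the earlier maps. Also keep $u_k$ off the exceptional lines through the earlier points $b_{j,i}$. Each step excludes $O(1)$ points of $A$. This proves the Claim.

Let $G$ be the Galois group, over the function field of $B$ over $\F_p$, of the common Galois closure of the maps $\phi_{u_k,i}$. Let $G_0$ be its geometric subgroup. They act faithfully on the disjoint union of the generic fibres $\Omega_{k,i}$, and $G_0$ is transitive on each of these. The inertia at $b_{k,i}$ gives a transposition in $G_0$ supported in $\Omega_{k,i}$. The transpositions in $G_0$ therefore generate a normal subgroup $N$ of $G$ which is a direct product of full symmetric groups, on blocks of size at least two. These blocks partition each $\Omega_{k,i}$.

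Fix $\gamma\in G$ and take $\nu\in N$ uniformly at random. Then $\gamma\nu$ has no fixed point in a block moved by $\gamma$. On the blocks fixed by $\gamma$ it induces independent uniform permutations, each of which is free of fixed points with probability at least $1/3$. So the probability that $\gamma\nu$ has a fixed point in every one of the sets $\Omega_k=\bigcup_i\Omega_{k,i}$ is at most $(1-3^{-D})^r<\eta/2$.

The Galois closure is tame, of bounded degree and with $O(1)$ branch points, so its genus is bounded. Chebotarev's theorem \cite[Proposition 6.4.8]{FJ} then says the following. If a conjugation invariant subset of the Frobenius coset of $G_0$ has density $\rho$ in that coset, then it contains the Frobenius classes of $\rho p+O(\sqrt p)$ unramified rational points of $B$. The Frobenius coset is a union of cosets of $N$. Hence there are at least $\eta p/3$ points $v\in V\setminus A$ for which none of the lines $u_kv$ is exceptional and the Frobenius element has no fixed point in some $\Omega_k$. For this $k$, the line $u_kv$ contains no rational point of $\Gamma$.

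Thus, among any $M$ points of $U$, there is one outside $B$ which lies on at least $\eta p/(3r)$ lines of the required kind. So this holds for all but $M$ points of $U$, and we may take $\kappa=\eta^2/(4r)$. \done

{\bf Notation:} For the rest of this section, $S$ is a balanced set of $\delta(p+1)$ points, where $1\le\delta\le p-1$. Note that $|S|<p^2$. We call the points of $S$ holes, whether or not $S$ comes from a partial spread. Points, lines and planes are now rational unless they arise as components of a curve or surface. Put $n(\ell)=|S\cap\ell|$, and define the integer $g(\pi)$ by $|S\cap\pi|=\delta+p\,g(\pi)$.

Say that a function $c$ on points and a function $c^*$ on planes are {\bf partners} if
\begin{equation}\label{partner}
c(m)=\sum_{\pi\supset m}c^*(\pi)\quad\mbox{for every line } m.
\end{equation}
Two distinct points lie on one line, and so do two distinct planes. Every point and every plane is incident with $p^2+p+1$ lines. Adding (\ref{partner}), and then its square, over all $m$ therefore gives
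\begin{equation}\label{norm}
\sum_Pc(P)=\sum_\pi c^*(\pi),\qquad\sum_Pc(P)^2=\sum_\pi c^*(\pi)^2 .
\end{equation}

\begin{Lemma}\label{count} The functions $S$ and $g$ are partners, and $g$ takes only the values $0$ and $1$. Call a plane {\bf rich} if $g=1$ and {\bf poor} if $g=0$. Then:
\begin{enumerate}
\item[(a)] a line $\ell$ lies in exactly $n(\ell)$ rich planes;
\item[(b)] a hole lies in exactly $p+\delta$ rich planes, and any other point in exactly $\delta$;
\item[(c)] if $\ell\not\subseteq S$ then $n(\ell)\le\delta$;
\item[(d)] an irreducible curve of degree $e\ge2$ contains at most $e(p+1)/2$ holes.
\end{enumerate}
\end{Lemma}

\pf Adding $|S\cap\pi|$ over the planes through $\ell$ gives $|S|+p\,n(\ell)$. So $S$ and $g$ are partners. By (\ref{norm}), $\sum g=\sum g^2=|S|$. As $g$ is integer valued, it takes only the values $0$ and $1$, and there are $\delta(p+1)$ rich planes. This also proves (a). Adding $|S\cap\pi|$ over the planes through $P$ gives $(p+1)|S|+p^2S(P)$, which yields (b). Part (c) follows from (a) and (b), applied at a point of $\ell\setminus S$.

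The curve in (d) lies in at most one plane and meets every other plane in at most $e$ points. If it contains $t$ holes, then (b) gives $t(p+\delta-1)\le e\delta(p+1)$. Since $2\delta\le p+\delta-1$, part (d) follows. \done

Call a line {\bf long} if $n(\ell)\ge0.9p$. For a set $\cL$ of long lines, put
\[
c_\cL=S-\sum_{\ell\in\cL}\ell,\qquad c^*_\cL(\pi)=g(\pi)-\#\{\ell\in\cL:\ell\subset\pi\}.
\]

\begin{Lemma}\label{long} A point $P$ lies on at most $1+S(P)$ long lines, and a plane $\pi$ contains at most $1+g(\pi)$. There are fewer than $3p$ long lines. The function $c_\cL$ is balanced. The functions $c_\cL$ and $c_\cL^*$ are partners, take values in $\{0,\pm1\}$, and have the same weight.
\end{Lemma}

\pf Two concurrent long lines give at least $1.8p-1$ rich planes through their common point, and three give at least $2.7p-3$. Likewise, two or three long lines in a plane give at least this many holes in it. Lemma \ref{count} now yields the first sentence, and with it the range of values. As each hole is on at most two long lines, there are at most $2|S|/(0.9p)<3p$ of them. The function $c_\cL$ is a difference of balanced functions. For any lines $\ell,m$, the number $|\ell\cap m|$ equals the number of planes containing both. So $c_\cL$ and $c_\cL^*$ are partners, and their weights agree by (\ref{norm}). \done

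\begin{Lemma}\label{approx} There is a set $\cL$ of long lines such that $c_\cL$ has weight at most $\theta p^2$.
\end{Lemma}

\pf Suppose that there is no such set. Put $\varepsilon=\theta/4000$ and $d=\lfloor\varepsilon p\rfloor$. Let $I$ be the space of forms of degree $d$ vanishing on $S$. Let $W$ be their greatest common divisor, let $w$ be its degree, and put $Y=V(W)$. We have
\[
\binom{d+3}3-p^2\le\dim I\le\binom{d-w+3}3,
\]
so that $w\le3/\varepsilon^2$ for large $p$. All implied constants below are therefore absolute. Put $Z=S\setminus Y$.

\medskip
{\bf Claim 1:} There is a set $\cL_0$ of long lines, none contained in $Y$, such that $c_{\cL_0}$ is non-zero at no more than $\theta p^2/10$ points outside $Y$.

Two coprime members of $W^{-1}I$ vanish on $Z$. By Lemmas \ref{cb} and \ref{cover}, $Z$ lies on a curve of degree at most $|Z|/((1-5\varepsilon)p)$. We may discard its components inside $Y$. Let $\cL_0$ consist of those components which are long lines, put $N=|\cL_0|$, and let $e$ be the total degree of the others. By Lemma \ref{count}(d), the others contain at most $0.9pe$ holes. Hence
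\[
(1-5\varepsilon)p(N+e)\le|Z|\le(p+1)N+0.9pe.
\]
As $N<3p$, this gives $pe\le200\varepsilon p^2$ and $(p+1)N-|Z|\le18\varepsilon p^2$. Outside $Y$, the function $c_{\cL_0}$ takes the value $1$ at most $0.9pe\le180\varepsilon p^2$ times, and its sum is at least $|Z|-(p+1)N$. So it takes the value $-1$ there at most $198\varepsilon p^2$ times. This proves Claim 1.

\medskip
{\bf Claim 2:} There is a set $\cP$ of lines, none contained in $Y$, such that $Z$ is the disjoint union of the sets $\ell\setminus Y$, $\ell\in\cP$.

On $Y$, the function $c_{\cL_0}$ is non-zero at no more than $|S\cap Y|+3pw$ points. Its whole weight exceeds $\theta p^2$ by assumption. So $|S\cap Y|>\theta p^2/2$, and $|Z|<(1-\theta/2)p^2$. Apply Lemma \ref{small} to $c_{\cL_0}$ and cancel equal lines. Outside $Y$ we obtain
\[
S=\sum_{\ell\in\cP}\ell-\sum_{m\in\cN}m ,
\]
where $\cP$ is a multiset of lines, $\cN$ is a set of at most $\theta p/5$ other lines, and none of these lines lies in $Y$. Suppose that $m\in\cN$. Since $S\ge0$, each point of $m\setminus Y$ lies on a member of $\cP$, so $|\cP|\ge p+1-w$. Adding the displayed equation over $\Sigma\setminus Y$ gives $|Z|\ge(p+1-w)^2-\theta p(p+1)/5$, a contradiction. So $\cN$ is empty, and Claim 2 follows.

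\medskip
Put $\eta=\theta^3/1100$, and let $\cL$ be the set of all lines with $n(\ell)\ge(1-\eta)p$. Each line of $\cP$ has at least $p+1-w$ holes, so $\cP\subseteq\cL$.

\medskip
{\bf Claim 3:} All but $O(p^{3/2})$ rich planes contain a line of $\cL$.

Each line of $\cP$ lies in at most $w$ poor planes. It meets at most $w$ other lines of $\cP$, because such meetings take place on $Y$ and no point is on three long lines. So $c_\cP^*=-1$ on only $O(p)$ planes. Let $\sigma$ be a rich plane containing no line of $\cL$. Then $c^*_\cP(\sigma)=1$. By (\ref{partner}), all but $O(p)$ lines $m$ of $\sigma$ have $c_\cP(m)\ge1$. Since $c_\cP$ is positive only on $S\cap Y$, we conclude that
\begin{equation}\label{block}
\mbox{all but $O(p)$ lines of $\sigma$ meet $S\cap Y$.}
\end{equation}

Let $Y_1$ be the union of those components of $Y$ which are defined over $\F_p$ and are not cones. Every other component $X$ contains $O(p)$ holes. Indeed, if $X$ is not defined over $\F_p$, then its rational points lie on a curve of bounded degree, namely its intersection with its Frobenius conjugate. If $X$ is a rational plane, it contains fewer than $2p$ holes. In the remaining case $X$ is a cone with a unique, and hence rational, vertex. Fewer than $2p$ rich planes pass through the vertex, and each contains at most $w$ generators. So, by Lemma \ref{count}(a), the sum of $n(\ell)$ over the rational generators is at most $2pw$.

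Thus $T=(S\cap Y)\setminus Y_1$ has $O(p)$ points. By Lemma \ref{count}(b), only $O(p^{3/2})$ rich planes contain more than $\sqrt p$ points of $T$. By Lemma \ref{three}, only $O(p)$ planes contain three rational lines of $Y_1$. We show that $\sigma$ is of one of these two kinds.

If it is not, choose distinct rational lines $A,B$ of $\sigma$ which include all rational lines of the curve $\sigma\cap Y_1$. Neither is in $\cL$, so each has more than $\eta p$ points outside $S$. Apply Lemma \ref{sieve} with $U=A\setminus S$ and $V=B\setminus S$, taking for $\Gamma$ the union of the non-linear components of $\sigma\cap Y_1$ defined over $\F_p$. The components not defined over $\F_p$ have $O(1)$ rational points. Discard the $O(p^{3/2})$ lines through these points or through points of $T\cap\sigma$. We are left with at least $\kappa p^2-O(p^{3/2})$ lines of $\sigma$ which miss $S\cap Y$. This contradicts (\ref{block}) and proves Claim 3.

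\medskip
By Claim 3, $c^*_\cL=1$ on only $O(p^{3/2})$ planes. Let $\cD$ be the set of planes containing two lines of $\cL$; they are all rich. We have $c_\cL^*=-1$ precisely on $\cD$ and on the poor planes containing a line of $\cL$. The latter number at most $3p(\eta p+1)\le4\eta p^2$. By our assumption and Lemma \ref{long}, the weight of $c_\cL^*$ exceeds $\theta p^2$. Hence $|\cD|\ge\theta p^2/2$.

Let $R$ be the set of points outside $S$ which lie on a line of $\cL$. Then $|R|\le4\eta p^2$, and each point of $R$ lies in fewer than $p$ rich planes. So some $\sigma\in\cD$ contains at most $8\eta p/\theta$ points of $R$. Let $\ell_1,\ell_2$ be the two lines of $\cL$ in $\sigma$. As $|S\cap\sigma|\le2p-1$, at most $2\eta p$ holes of $\sigma$ lie off $\ell_1\cup\ell_2$. Let $R'$ consist of these holes and the points of $R\cap\sigma$. Then $|R'|\le10\eta p/\theta$.

Since $c_\cL^*(\sigma)=-1$, all but $O(p^{3/2})$ lines $m$ of $\sigma$ have $c_\cL(m)\le-1$, by (\ref{partner}). Such a line contains a point of $R$, or a hole lying on two lines of $\cL$. Let $a_i$ be the number of points of $\ell_i$ lying on no other line of $\cL$. Joining such a point of $\ell_1$ to such a point of $\ell_2$ gives $a_1a_2$ distinct lines, and all but $O(p^{3/2})$ of them meet $R'$. Therefore
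\[
a_1a_2\le11\eta p^2/\theta=(\theta p/10)^2 .
\]
We may assume that $a_1\le\theta p/10$. Let $\cL'$ be the set of the other lines of $\cL$ which meet $\ell_1$. Then $|\cL'|\ge(1-\theta/10)p$. These lines are pairwise skew, since three pairwise meeting lines are concurrent or coplanar, which Lemma \ref{long} forbids for long lines. So they cover at least $(1-\theta/10)(1-\eta)p^2$ holes. The weight of $c_{\cL'}$ is thus at most $(\theta/10+\eta)p^2+|R|\le\theta p^2$. This contradicts our assumption. \done

\section{The main results}

\begin{Theorem}\label{main} There is a constant $p_0$ such that the following holds for every prime $p>p_0$. Let $1\le\delta\le p-1$, and let $S$ be a set of $\delta(p+1)$ points of $PG(3,\F_p)$ which meets every plane in $\delta$ points modulo $p$. Then either $S$ is the union of $\delta$ pairwise skew lines, or $\delta=p-1$ and $S$ is a ladder.
\end{Theorem}

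\pf If $S$ contains a line, then removing it leaves a set of the same kind with $\delta-1\le p-2$ in place of $\delta$, and induction applies. So assume that $S$ contains no line. We must show that $\delta=p-1$ and that $S$ is a ladder.

Take $\cL$ as in Lemma \ref{approx}, and apply Lemma \ref{small} to $c_\cL$ with $W=1$. After cancelling equal lines we get an equation in integers,
\begin{equation}\label{signed}
S=\sum_{\ell\in\cP}\ell-\sum_{m\in\cN}m .
\end{equation}
Here $\cP$ is a multiset of lines, and $\cN$ is a set of $j\le2\theta p$ other lines. Adding over all points gives $|\cP|=\delta+j$. Each $\ell\in\cP$ has at least $p+1-j$ points on no line of $\cN$. Evaluating (\ref{signed}) at these points shows that $\ell$ is long and occurs only once in $\cP$.

Suppose that $\ell\in\cP$ meets $x(\ell)$ other lines of $\cP$ and $y(\ell)$ lines of $\cN$. Then $n(\ell)=p+1+x(\ell)-y(\ell)$. By Lemma \ref{count}(c),
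\begin{equation}\label{xy}
y(\ell)\ge x(\ell)+p+1-\delta\ge2 .
\end{equation}
In particular $j\ge2$. Every point of a line $m\in\cN$ lies on a line of $\cP$. So $|\cP|\ge p+1$, and at most $|\cP|-p-1<j$ lines of $\cP$ miss $m$. Hence any four or fewer lines of $\cN$ have at least $p-4j>4$ common transversals in $\cP$. A common transversal of two meeting lines passes through their common point or lies in their plane, and at most four long lines do this, by Lemma \ref{long}. So the lines of $\cN$ are pairwise skew.

If $j=2$, then (\ref{xy}) gives $\delta=p-1$, and $x(\ell)=0$, $y(\ell)=2$ for all $\ell\in\cP$. So $\cP$ consists of $p+1$ pairwise skew lines meeting both lines of $\cN$, and $S$ is a ladder.

Now let $j\ge3$. Let $\cR$ be the regulus of transversals of three lines of $\cN$. Let $\cR'$ be the opposite regulus, and let $Q$ be their quadric. Each line of $\cN$ meets more than two lines of $\cR$, so $\cN\subseteq\cR'$. Put $\cP'=\cP\setminus\cR$. If $\cP'$ were empty, we would have $\cP=\cR$, and $S$ would be the union of the lines of $\cR'\setminus\cN$. So $\cP'$ is non-empty.

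Let $\ell\in\cP'$. By (\ref{xy}) it is not in $\cR'$, so it meets $Q$ in at most two points. Then (\ref{xy}) gives $y(\ell)=2$, $x(\ell)=0$ and $\delta=p-1$. The two points of $\ell\cap Q$ lie on distinct lines of $\cR$, and these are not in $\cP$ since $x(\ell)=0$. Thus $a=|\cR\setminus\cP|$ is at least $2$, and
\[
|\cP'|=(\delta+j)-(p+1-a)=j+a-2 .
\]
Each of the $aj$ points in which a line of $\cN$ meets a line of $\cR\setminus\cP$ lies on a line of $\cP'$. So $aj\le2(j+a-2)$, that is, $(a-2)(j-2)\le0$. Hence $a=2$, say $\cR\setminus\cP=\{r_1,r_2\}$. The lines of $\cR$ and the lines of $\cR'$ have the same sum. We may therefore rewrite (\ref{signed}) as
\[
S=\sum_{\ell\in(\cR'\setminus\cN)\cup\cP'}\ell\;-\;r_1-r_2 .
\]
This is an equation of the form (\ref{signed}) with $j=2$, so $S$ is a ladder by the previous case. \done

In the language of Section 2, this identifies certain coefficients of the complete weight enumerator.

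\begin{Corollary} Let $p>p_0$ be prime and $1\le\delta\le p-2$. Then the coefficient of $X_0^{|\Sigma|-\delta(p+1)}X_1^{\delta(p+1)}$ in the complete weight enumerator of $C_p$ equals the number of partial spreads of $PG(3,\F_p)$ with $\delta$ lines.
\end{Corollary}

\pf A word of this type is a balanced set of $\delta(p+1)$ points. By Theorem \ref{main}, it is a union of $\delta$ pairwise skew lines. As $\delta<p+1$, this union contains no other line, so the word determines the partial spread. Conversely, the sum of any $\delta$ pairwise skew lines has this type. \done

\begin{Theorem}\label{spread} Conjecture \ref{conj} is true for every prime $p>p_0$. For these primes, the largest maximal partial spreads of $PG(3,\F_p)$ other than spreads have exactly $p^2-p+2$ lines, and the holes of each of them form a ladder.
\end{Theorem}

\pf Let $S$ be the set of holes of a partial spread of deficiency $\delta$, where $1\le\delta\le p-1$. A plane has $1$ point modulo $p$, and meets each line in $1$ point modulo $p$. So it meets $S$ in $1-(p^2+1-\delta)\equiv\delta$ points modulo $p$, and Theorem \ref{main} applies. If $\delta\le p-2$, then $S$ is a union of pairwise skew lines, which complete the partial spread to a spread. If $\delta=p-1$ and the partial spread is maximal, then $S$ contains no line, so it is a ladder. This last case occurs by Bruen's construction \cite{Bruen}. \done

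\section{Speculations}

Heden's example shows that some lower bound on $p$ is necessary in Theorems \ref{main} and \ref{spread}. The bound which our proof would give is enormous, mainly because of Lemma \ref{sieve}. We do not know whether $7$ is the only prime for which Conjecture \ref{conj} fails.

For orders which are not prime, a study of the plane sections of the holes cannot suffice. If $q\ge9$ is a square, then a subgeometry $PG(3,\F_{\sqrt q})$ has $\delta(q+1)$ points, where $\delta=\sqrt q+1\le q-2$. It meets each plane in $\delta$ or $q+\delta$ points, and it contains no line of $PG(3,\F_q)$. To prove the conjecture for such $q$, one would have to show, among other things, that the complement of this subgeometry cannot be partitioned into lines.

\end{document}
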